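# Temporal density correlations and their revivals in an interacting trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a harmonic trap, the density correlations of an ideal Bose gas revive periodically. We determine how interactions change them, starting from the many-body Schrödinger equation and the interacting Gibbs state. For a dilute gas above the critical temperature, with scattering length $a$, we prove that the two-time covariance of atom numbers is asymptotically that of independent atoms in the additional potential $8\pi\hbar^2an/M$. This holds up to times of order $1/a$, uniformly in the size of the cloud, and without a Born approximation. We then derive the height and shape of the revivals seen by a narrow probe beam. They depend on the interaction through one parameter, $\alpha\propto ak_BT/(\lambda_T\hbar\Omega)$, and are incomplete for every $\alpha>0$. In oblate traps, the correlation at the ideal revival times falls as $\alpha^{-2}$, with an explicit coefficient.

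## I. Introduction

Two weak measurements of atom number, made on one cloud at different times, show how its thermal fluctuations move. Temporal bunching has been seen by extracting atoms one at a time from a trapped gas [1]. Building on the equal-time theory of Naraschewski and Glauber [2], Kohnen and Nyman [3] calculated the covariance between two optical measurements on a non-condensed ideal Bose gas. They separated it into shot-noise and exchange terms, found revivals due to the trap, and left interacting gases for future work.

Interaction effects on temporal correlations have been studied perturbatively in uniform gases and by simulation in traps [4]. Kinetic theories of the thermal cloud use the Hartree–Fock potential $2gn$, with $g=4\pi\hbar^2a/M$ [5]. Anharmonic potentials are known to dephase collective oscillations even without collisions [6]. These treatments all rest on approximate closures of the many-body equations.

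Controlled results on equilibrium time correlations concern other limits. They cover the weakly nonlinear lattice Schrödinger equation [7] and the one-particle correlation function of weakly coupled fermions [8], both on the kinetic time scale, and classical-field limits of Bose gases [9, 10]. Thermal Bose dynamics has also been derived in mean-field scaling [11]. The full scattering length has been obtained for the statics of a trapped gas in the Gross–Pitaevskii limit, where the thermal cloud remains ideal to leading order [12], and for one particle among fixed obstacles [13]. We know of no earlier controlled derivation of the real-time effect of the scattering length on the density fluctuations of a thermal Bose cloud.

Three time scales matter. At a phase-space density of order one, an atom crosses a de Broglie wavelength $\lambda_T$ in a time of order $\hbar/k_BT$. It acquires a mean-field phase of order one after a time longer by a factor $\lambda_T/a$, and it collides after a time longer by $(\lambda_T/a)^2$. We treat the second scale. It matches the trap period when $a$ is of order $N^{-1/2}$ oscillator lengths, for $N$ atoms. This is much larger than the Gross–Pitaevskii value $N^{-1}$.

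We first state the general result and derive it from estimates in imaginary time. We then specialise to probe beams and find the revivals. Finally, we discuss experimental parameters. The supporting estimates are proved in the appendices.

## II. Correlation measures for an interacting gas in the grand canonical ensemble

We set $\hbar=M=k_BT=1$, so that $\lambda_T=\sqrt{2\pi}$. The letters $x,y,r$ denote points of $\mathbb R^3$. The one-atom Hamiltonian is $h=-\nabla^2/2+V$, with $V=\frac12\sum_i\Omega_i^2x_i^2$, and we write $\Omega_*=\max_i\Omega_i$. For a one-atom operator $k$, let $\hat N(k)=\iint k(x,y)\hat\Psi^\dagger_x\hat\Psi_y$. The Hamiltonian and the state are

$$
\hat H=\hat N(h)+\tfrac12\iint v_a(x-y)\hat\Psi_x^\dagger\hat\Psi_y^\dagger\hat\Psi_y\hat\Psi_x,
\qquad \rho\propto\zeta^{\hat N(1)}e^{-\hat H}. \tag{1}
$$

The fugacity $\zeta\in(0,1)$ is fixed and need not be small.

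The interaction is $v_a(x)=a^{-2}v(x/a)$, where $v\ge0$ is fixed, bounded, radial and of finite range. We normalise $v$ to have unit scattering length: the solution of $-\nabla^2\varphi+v\varphi=0$ that tends to $1$ at infinity satisfies $\int v\varphi=4\pi$. Then $v_a$ has scattering length $a$.

A probe with intensity profile $I(x)$ measures $\hat N(I)$. With $\delta X=X-\langle X\rangle$ and $X(t)=e^{it\hat H}Xe^{-it\hat H}$, define

$$
C_{IJ}(t)=\big\langle\delta\hat N(I)\;\delta\hat N(J)(t)\big\rangle .
$$

Its real part is the correlation estimator of Ref. [3] for short pulses.

Let $\gamma=(\zeta^{-1}e^{h}-1)^{-1}$, and let $n(x)=\gamma(x,x)$ be the ideal-gas density. Put

$$
u=8\pi an,\qquad h_u=h+u,\qquad \gamma_u=(\zeta^{-1}e^{h_u}-1)^{-1}.
$$

We call the ideal gas with Hamiltonian $h_u$ the *reference gas*. Its covariance is

$$
C^{u}_{IJ}(t)=\mathrm{Tr}\big[\gamma_uI(1+\gamma_u)e^{ith_u}Je^{-ith_u}\big]. \tag{2}
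$$

For $u=0$, the two terms of $1+\gamma_u$ give the shot-noise and exchange terms of Ref. [3].

Throughout, $o(1)$ refers to the limit $a\to0$, $\Omega_*\to0$, with no relation imposed between these parameters. Constants $C,c>0$ are independent of $a$ and of the trap frequencies.

**Main result.** *For every $\tau>0$, uniformly over real Schwartz functions $I,J$,*

$$
\sup_{|t|\le\tau/a}\big|C_{IJ}(t)-C^u_{IJ}(t)\big|\le o(1)\,\big(\|I\|_2+\|\nabla I\|_2\big)\|J\|_2. \tag{3}
$$

The profiles may depend on $a$ and on the trap. The error is therefore small on the scale of the shot noise even for a probe that crosses the whole cloud. The rest of this section proves Eqn. (3).

### A. Correlations in imaginary time

For $0\le\mathrm{Re}\,s\le1$, define

$$
(X,Y)_s=\mathrm{Tr}\big[\rho^{1-s}\,\delta X^\dagger\rho^{s}\,\delta Y\big].
$$

The observables used below conserve atom number and are bounded by polynomials in it, so these traces converge and are analytic inside the strip. For real $s$ the form is positive, and we write $\|X\|_s^2=(X,X)_s$. An expansion in energy eigenstates gives

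$$
\|X(t)\|_s=\|X\|_s,\qquad (X,Y(t))_s=(X,Y)_{s-it}. \tag{4}
$$

The ideal-gas propagator is $G_s=\sum_{j\ge0}\zeta^{s+j}e^{-(s+j)h}$, with $G_1=\gamma$. Its terms are given by Mehler's formula,

$$
e^{-\sigma h}(x,y)=\prod_i\sqrt{\frac{\Omega_i}{2\pi\sinh\Omega_i\sigma}}\,
\exp\Big\{-\frac{\Omega_i}{4}\Big[(x_i-y_i)^2\coth\frac{\Omega_i\sigma}2+(x_i+y_i)^2\tanh\frac{\Omega_i\sigma}2\Big]\Big\}. \tag{5}
$$

Let $g_\sigma(x)=(2\pi\sigma)^{-3/2}e^{-x^2/2\sigma}$. For fixed real $s>0$, uniformly in $x,y$,

$$
0\le G_s(x,y)\le Ce^{-c|x-y|},\qquad
G_s(x,y)=\sum_{\sigma\in s+\mathbb N_0}\zeta^\sigma g_\sigma(x-y)e^{-\sigma V(x)}+O(\Omega_*). \tag{6}
$$

Appendix A proves Eqn. (6) and the following two estimates, which hold for both the interacting gas and the reference gas. First, the density is at most $n$, and for bounded real $I$,

$$
\|\hat N(I)\|_0^2\le C\int I^2e^{-V/2}. \tag{7}
$$

Second, for fixed $s\in(0,1)$ and Hilbert–Schmidt operators $k,k'$,

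$$
(\hat N(k),\hat N(k'))_s=\mathrm{Tr}[G_{1-s}k^\dagger G_sk']+o(1)\|k\|_{\rm HS}\|k'\|_{\rm HS}. \tag{8}
$$

Eqn. (8) also holds for $k=ID_b$ and $k'=JD_{b'}$, where $D_b$ is translation by $b$. The error is then $o(1)\|I\|_2\|J\|_2$, uniformly in $|b|,|b'|\le1$.

### B. The memory kernel

Let $k_t=e^{ith_u}ke^{-ith_u}$. At fixed atom number, $\hat H-\hat N(h_u)$ is bounded, and Duhamel's formula gives

$$
\hat N(k)(t)-\hat N(k_t)=i\int_0^t\hat R(k_{t-t'})(t')\,dt'. \tag{9}
$$

Here $\hat R(k)=[\hat H-\hat N(h_u),\hat N(k)]$, that is,

$$
\hat R(k)=\iint k(x,y)\Big\{\int dr\,[v_a(x-r)-v_a(y-r)]\hat\Psi_x^\dagger\hat\Psi_r^\dagger\hat\Psi_r\hat\Psi_y-[u(x)-u(y)]\hat\Psi_x^\dagger\hat\Psi_y\Big\}. \tag{10}
$$

In the spirit of Mori [14], we define a memory kernel $\Gamma(s)$, acting on Hilbert–Schmidt operators, by

$$
\langle k,\Gamma(s)k'\rangle_{\rm HS}=a^{-2}(\hat R(k),\hat R(k'))_s .
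$$

Let $\Gamma_0(s)$ be the same expression with $v_a$ replaced by $4\pi a\,\delta$, evaluated by Wick's theorem in the ideal gas. Appendix A proves that, in operator norm,

$$
\|\Gamma(s)-\Gamma_0(s)\|\to0\qquad\text{for each real }s\in(0,1). \tag{11}
$$

This is where the scattering length enters.

We now show that $\Gamma_0$ decays in real time:

$$
\|\Gamma_0(s_0+it)\|\le\frac{C}{1+|t|}\qquad\text{for }\Omega_*|t|\le\pi/2, \tag{12}
$$

with $C$ locally uniform in $s_0\in(0,1)$.

Carry out the contractions within each factor $\hat R/a$. The direct and exchange contractions at a single point cancel the term containing $u$. Up to a constant, what remains is

$$
4\pi\iint k(x,y)\,{:}\hat\Psi_x^\dagger\big(\hat\Psi_x^\dagger\hat\Psi_x-\hat\Psi_y^\dagger\hat\Psi_y\big)\hat\Psi_y{:}\;+\;8\pi\,\delta\hat N(d_k),
\qquad d_k(x)=[k,\gamma](x,x). \tag{13}
$$

The colons forbid further internal contractions. The quartic and quadratic parts therefore have no cross terms.

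Put $s=s_0+it$, and let $G$ stand for either $G_s$ or $G_{1-s}$. These have symmetric kernels and satisfy

$$
\|G\|\le C,\qquad \sup_x\|G(x,\cdot)\|_2\le C,\qquad \sup_{x,y}|G(x,y)|\le C(1+|t|)^{-3/2}. \tag{14}
$$

The first two bounds follow from Eqn. (6) and the unitarity of $e^{-ith}$. For the third, the exponential in Eqn. (5) has modulus at most one. Also $|\sinh\Omega_i(\sigma+it)|\ge\max(\Omega_i\sigma,2\Omega_i|t|/\pi)$ in the stated range of $t$.

*Quartic part.* Each quartic term has three fields at one point and one field at another. Two patterns of contraction are possible.

In the first, the two triple points are joined by three propagators, and the two single points by one. The resulting operator is a tensor product of $G$ with a pointwise product of three propagators. By the Schur test and Eqn. (14), its norm is at most $C\sup|G|$.

In the second, the triple points are joined by two propagators. The other two compose with $k$ and $k'$ as bounded operators. Cauchy–Schwarz then bounds the term by $(\sup|G|)^2\|G\|^2\|k\|_{\rm HS}\|k'\|_{\rm HS}$. Both patterns obey Eqn. (12).

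*Quadratic part.* This describes the response of the mean field to the fluctuation. Its contribution is $64\pi^2\langle d_k,\Pi d_{k'}\rangle$, where $\Pi(x,y)=G_s(x,y)G_{1-s}(x,y)$. Since

$$
\int fd_k=\iint[f(x)-f(y)]\,k(x,y)\gamma(y,x),
$$

Eqn. (6) gives $|\int fd_k|\le C\|k\|_{\rm HS}\min(\|f\|_2,\|\nabla f\|_2)$. It is thus enough to prove $\|\Pi\|\le C$ and $\|\nabla\Pi\|\le C/|t|$.

By Cauchy–Schwarz, an operator with kernel $A(x,y)B(x,y)$ has norm at most

$$
\sup_x\|A(x,\cdot)\|_2\;\sup_y\|B(\cdot,y)\|_2. \tag{15}
$$

This bounds $\Pi$. For its derivative, the oscillator identity $e^{-ith}x_ie^{ith}=x_i\cos\Omega_it-p_i\sin(\Omega_it)/\Omega_i$ gives

$$
-i\partial_{x_i}G_s(x,y)=\frac{\Omega_i}{\sin\Omega_it}\Big[(x_i\cos\Omega_it-y_i)G_s(x,y)-B(x,y)\Big],
\qquad B=\zeta^{it}e^{-ith}[x_i,G_{s_0}].
$$

By Eqn. (6) and unitarity, $\sup_y\|B(\cdot,y)\|_2\le C$. The corresponding formula for $G_{1-s}$ has the opposite prefactor. The terms containing $x_i\cos\Omega_it-y_i$ therefore cancel in $\partial_{x_i}\Pi$. Eqn. (15) bounds the other two terms by $C/|t|$. This proves Eqn. (12).

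### C. Continuation to long real times

We first extend Eqn. (11) to complex $s$. By Eqn. (4), $\|\Gamma(s_0+it)\|\le\|\Gamma(s_0)\|$. Moreover $\|\hat R(k)\|_s^2$ is convex in real $s$. Eqns. (11) and (12) thus show that $\Gamma$ and $\Gamma_0$ stay bounded on compact subsets of $0<\mathrm{Re}\,s<1$.

Take any sequence of parameters with $a,\Omega_*\to0$, and any accompanying unit vectors $k,k'$. The analytic functions $\langle k,(\Gamma-\Gamma_0)(s)k'\rangle$ are locally bounded and tend to zero on $(0,1)$. By Vitali's theorem they tend to zero locally uniformly. The sequences were arbitrary, so Eqn. (11) holds in operator norm, uniformly on compact subsets of the strip.

This controls only bounded times. To reach times of order $1/a$ we use stationarity, as in proofs of the Boltzmann–Gibbs principle [15]. Fix $s\in(0,1)$ and cut the integral in Eqn. (9) into blocks of length at most $t_0$. By Eqn. (4), and because $\|k_t\|_{\rm HS}=\|k\|_{\rm HS}$, the squared norm of each block is at most

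$$
a^2\|k\|_{\rm HS}^2\int_0^{t_0}\!\!\int_0^{t_0}\|\Gamma(s+i(t'-t''))\|\,dt'dt''
\le a^2\|k\|_{\rm HS}^2\big[Ct_0\ln(2+t_0)+o(1)\big].
$$

At most $1+\tau/(at_0)$ blocks are needed. Their sum has norm at most $\big[C\tau\sqrt{\ln(2+t_0)/t_0}+o(1)\big]\|k\|_{\rm HS}$. Since $t_0$ is arbitrary,

$$
\sup_{|t|\le\tau/a}\big\|\hat N(k)(t)-\hat N(k_t)\big\|_s\le o(1)\|k\|_{\rm HS}. \tag{16}
$$

### D. Correlation measurements over finite volumes

Eqn. (16) requires $s>0$ and a Hilbert–Schmidt operator. The measured covariance has $s=0$ and involves multiplication operators. We remove these two differences in turn.

Let $F(s)=\|\hat N(I)\|_s^2$. This function is convex and symmetric about $1/2$, so $F(2s)\le F(s)$ for $s\le1/4$. The inequality $1-e^{-y}\le y$ and the $f$-sum rule give

$$
F(0)-F(s)\le\frac s2\big\langle[\hat N(I),[\hat H,\hat N(I)]]\big\rangle\le\frac s2\int n|\nabla I|^2 .
$$

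Cauchy–Schwarz in the energy eigenbasis then yields, for any $Y$,

$$
\big|(\hat N(I),Y)_0-(\hat N(I),Y)_s\big|\le\sqrt{F(0)-2F(s)+F(2s)}\,\|Y\|_0\le C\sqrt s\,\|\nabla I\|_2\|Y\|_0. \tag{17}
$$

We apply this to $Y=\hat N(J)(t)$, for which Eqn. (7) gives $\|Y\|_0\le C\|J\|_2$.

Next, let $J^\eta$ be the average of $JD_b$ over the ball $|b|\le\eta$. It satisfies $\|J^\eta\|_{\rm HS}\le C\eta^{-3/2}\|J\|_2$. By Eqn. (6), the kernel of $(1-D_b)G_{1-s}(1-D_b)^\dagger$ is bounded by $C_s|b|+o(1)$. The second version of Eqn. (8) and the Schur test give

$$
\|\hat N(J-J^\eta)\|_s^2\le[C_s\eta+o(1)]\|J\|_2^2. \tag{18}
$$

We now use Eqn. (17), then Eqn. (18) for both profiles, then Eqns. (16) and (8). The result is

$$
\Big|C_{IJ}(t)-\mathrm{Tr}\big[G_{1-s}(I^\eta)^\dagger G_s(J^\eta)_t\big]\Big|
\le\big[C\sqrt s+C_s\sqrt\eta+o(1)\big]\big(\|I\|_2+\|\nabla I\|_2\big)\|J\|_2,
$$

uniformly for $|t|\le\tau/a$. The same bound holds with $C^u_{IJ}$ in place of $C_{IJ}$, since the left side of Eqn. (16) vanishes for the reference gas. Taking first $a,\Omega_*\to0$, then $\eta\to0$, and finally $s\to0$ proves Eqn. (3).

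## III. Revivals measured with probe beams in harmonic traps

Consider a trap with transverse frequency $\Omega$ and axial frequency $\Omega_\parallel=\kappa\Omega$, with $\kappa>0$ fixed. The beams travel along the axis, so $I$ and $J$ are now fixed real Schwartz functions of $x_\perp\in\mathbb R^2$. We take the limit

$$
\Omega\to0,\qquad a/\Omega\to\alpha\in[0,\infty),\qquad t=m\pi/\Omega+\Delta, \tag{19}
$$

with a fixed integer $m\ge0$ and a fixed delay $\Delta$.

For the ideal gas, such profiles commute with the axial Hamiltonian. The axial frequency then enters Eqn. (2) only through time-independent weights, and revivals are set by the transverse motion. In particular, the feature near one period of the line-of-sight axis in the finite-volume numerics of Ref. [3] is not a revival of this observable. It lies at a time where those authors warn that their integrals may be biased.

### A. Height and shape of the revivals

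To apply Eqn. (3), cut the profiles off smoothly at $|x_\parallel|\sim L/\Omega$. Their squared norms in Eqn. (3) are then $O(L/\Omega)$. By Eqn. (7), the discarded parts have variance at most $Ce^{-cL^2}/\Omega$ in both gases. Letting $L\to\infty$ after the limit (19) shows that $\Omega(C_{IJ}-C^u_{IJ})\to0$.

Let $X=\Omega_\parallel x_\parallel$. The limiting occupation and density are

$$
\mathcal N(X,p)=\frac1{\zeta^{-1}e^{(X^2+p^2)/2}-1},\qquad
n_*(Q)=\sum_{j\ge1}\frac{\zeta^je^{-jQ^2/2}}{(2\pi j)^{3/2}},
$$

where $p,Q\in\mathbb R^3$. An atom that leaves the beam with momentum $p$ accumulates the mean-field phase $\alpha\Theta_m$ along its unperturbed orbit, where

$$
\Theta_m(X,p)=8\pi\int_0^{m\pi}n_*\big(X\cos\kappa\vartheta+p_\parallel\sin\kappa\vartheta,\;p_\perp\sin\vartheta\big)\,d\vartheta. \tag{20}
$$

Put $S=\alpha\Theta_m+\Delta\,p_\perp^2/2$ and $J_m(x_\perp)=J((-1)^mx_\perp)$. Write $\tilde I(q)=\int Ie^{-iq\cdot x_\perp}d^2x_\perp$. Appendix B evaluates the trace (2), with the following result.

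**Revival law.** *In the limit (19), $\Omega_\parallel C_{IJ}(t)$ converges to*

$$
\mathcal C_m(\alpha,\Delta)=\int\frac{dX\,d^3p\,d^2q}{(2\pi)^5}\,
\tilde I(q)^*\tilde J_m(q)\,\mathcal N(X,p)\big[1+\mathcal N(X,p+q)\big]\,e^{i[S(X,p+q)-S(X,p)]}. \tag{21}
$$

Here $q$ is transverse. The shot-noise and exchange terms contain the same phase factor, with different thermal weights.

### B. Weak and strong dephasing

We now take $I=J=e^{-2x_\perp^2/w^2}$ and $m\ge1$. Eqn. (21) is then an integral of a phase factor against a positive weight. The total weight $\mathcal V$ is the limit of $\Omega_\parallel$ times the equal-time variance. For $\alpha=\Delta=0$ the revival is complete.

For every $\alpha>0$ and every $\Delta$,

$$
|\mathcal C_m(\alpha,\Delta)|<\mathcal V. \tag{22}
$$

Indeed, equality would require $S$ to be independent of $p_\perp$. This is impossible, because $\Theta_m$ is bounded and strictly decreasing in $|p_\perp|$. The ideal-gas formula thus fails at leading order, and no choice of delay restores the full revival.

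The loss is at most quadratic in $\alpha$. The series for $n_*$ gives $|\nabla n_*|\le(2\pi)^{-3/2}e^{-1/2}|\ln(1-\zeta)|$, and hence $|\nabla_{p_\perp}\Theta_m|\le2m|\ln(1-\zeta)|$. After integration over $X$ and $p$, the weight is $e^{-w^2q^2/4}$ multiplied by a constant plus a positive sum of centred Gaussians. The mean of $q^2$ is therefore at most $4/w^2$. Using $1-\cos y\le y^2/2$, we find

$$
0\le1-\frac{\mathrm{Re}\,\mathcal C_m(\alpha,0)}{\mathcal V}\le8\Big[\frac{m\alpha}{w}\ln(1-\zeta)\Big]^2. \tag{23}
$$

At large $\alpha$ the decay is algebraic. For $\kappa\ge6$ and $w>1$, Appendix C proves that

$$
\lim_{\alpha\to\infty}\alpha^2\,\mathcal C_m(\alpha,0)=\frac{w^4}{32\pi}\int dX\,dp_\parallel\,
\frac{\mathcal N(1+\mathcal N)}{(\partial_E\Theta_m)^2}\bigg|_{E=0},\qquad E=\frac{p_\perp^2}2. \tag{24}
$$

The coefficient is finite and positive. The remaining signal comes from atoms with little transverse momentum, which stay near the axis.

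## IV. Realistic parameters

In ordinary units, with beam waist $w_0$,

$$
\alpha=\sqrt{2\pi}\,\frac a{\lambda_T}\frac{k_BT}{\hbar\Omega},\qquad
\frac\alpha w=\frac a{w_0}\frac{k_BT}{\hbar\Omega}.
$$

The following figures are estimates of scale, since Eqn. (3) supplies no numerical error bound.

Take the $^{87}$Rb cloud of Ref. [3], with $T=100$ nK, $\lambda_T=0.59\,\mu$m, peak phase-space density $0.82$ and $w_0=1.5\,\mu$m. Set both transverse frequencies to $20$ Hz and use $a\simeq5.3$ nm. Then $\zeta\simeq0.6$ and $\alpha\simeq2.3$. An atom at the centre acquires a mean-field phase of about $10$ radians before the first revival. Raising the transverse frequency to $100$ Hz, at the same temperature and fugacity, reduces the bound (23) for $m=1$ to about $4\%$.

The classical collision rate at the centre is about $20\ \mathrm{s}^{-1}$. This gives $0.5$ collisions per half period at $20$ Hz and $0.1$ at $100$ Hz, so collisions would have to be included in a quantitative comparison for these clouds. At fixed $\alpha$ and $\zeta$, the estimated number of collisions per half period is proportional to $a/\lambda_T$. A smaller scattering length in a weaker trap therefore isolates the dephasing in Eqn. (21).

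## V. Conclusions

We have extended the two-time correlation formula for a trapped thermal Bose gas to short-range repulsive interactions, on the time scale where the mean field changes it by an amount of order one. The potential $2gn$, with the exact scattering length, follows from the many-body dynamics. It reduces the revivals according to Eqn. (21), even in a limit where collisional damping vanishes.

The proof assumes a bounded repulsive potential of finite range and a fixed fugacity below one. As in Ref. [3], measurement back-action is neglected. We have not obtained a rate of convergence, and we have not treated the critical region or the collision time scale $a^{-2}$.

## Appendix A: Estimates in imaginary time

### 1. Lines and loops

We use the Feynman–Kac representation of the Bose gas [16]. A *line* is a path from $x$ to $y$ of duration $\sigma$, with weight

$$
\mu^{xy}_\sigma(d\omega)=\zeta^\sigma g_\sigma(x-y)\,e^{-\int_0^\sigma V(\omega)}\,\mathbb P^{xy}_\sigma(d\omega).
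$$

Here $\mathbb P$ is the law of a Brownian bridge. The total weight is $\zeta^\sigma e^{-\sigma h}(x,y)$. Dropping $V$ and summing over $\sigma$ gives the first part of Eqn. (6), also with extra powers of $\sigma$ in the sum. The map $f\mapsto e^{-\|f\|_2^2/2}$ is 1-Lipschitz, so

$$
\big|e^{-\int V(\omega)}-e^{-\sigma V(x)}\big|\le\Omega_*\sqrt\sigma\,\sup|\omega-x|. \tag{A1}
$$

Since $\mathbb E\sup|\omega-x|\le|x-y|+C\sqrt\sigma$, this proves the second part.

Time is taken modulo one, and strands present at the same time interact through $v_a$. For a family $\omega$ of lines, let $|\omega|$ be its total duration and $U(\omega)$ its time-integrated interaction. Let $U(\omega,\omega')$ be the interaction between two families.

Closed loops have the measure $\nu(d\ell)=\sum_{j\ge1}j^{-1}\int dx\,\mu_j^{xx}(d\ell)\,e^{-U(\ell)}$. For a function $0\le f\le1$ on loops, put

$$
Z(f)=\sum_{N\ge0}\frac1{N!}\int\prod_{i=1}^Nf(\ell_i)\nu(d\ell_i)\,e^{-\sum_{i<j}U(\ell_i,\ell_j)},
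\qquad P_f(\omega)=\frac{Z(fe^{-U(\omega,\cdot)})}{Z(f)}.
$$

Let $Y,Y'$ be normally ordered, number-conserving products of fields. Apply the Feynman–Kac formula to the two powers of $\rho$, and decompose the permutations of atoms into open chains and cycles. This gives

$$
\mathrm{Tr}[\rho^{1-s}Y'\rho^sY]=\sum_{\rm pairings}\ \sum_{\rm durations}\int\prod_i\mu(d\omega_i)\,\Phi(\omega),
\qquad\Phi(\omega)=e^{-U(\omega)}P_1(\omega)\in[0,1]. \tag{A2}
$$

The fields of $Y$ are at time $0$ and those of $Y'$ at time $s$. A pairing joins each creation point to an annihilation point. Each duration runs over the positive values compatible with the two times. Setting $\Phi=1$ gives Wick's theorem for the ideal gas. For the reference gas, $\Phi=e^{-\int u(\omega)}$.

Call a pairing *linked* if some line joins $Y$ to $Y'$. Subtracting $\langle Y'\rangle\langle Y\rangle$ affects only the unlinked pairings. For these, it replaces the weight by $\Phi(\omega\cup\omega')-\Phi(\omega)\Phi(\omega')$, where $\omega$ and $\omega'$ belong to $Y$ and $Y'$.

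### 2. Unlinked pairings

These terms vanish for the reference gas. For the interacting gas we use a recursion of the type introduced by Michelen and Perkins for repulsive classical gases [17].

Let $\bar\nu\ge\nu$ be the translation-invariant measure obtained by dropping $V$ and $U(\ell)$. If the lines of $\omega'$ have integer durations, then

$$
\int db\,U(\omega,\omega'+b)=a\|v\|_1|\omega||\omega'|,
\qquad\text{and hence}\qquad
\int\bar\nu(d\ell)\,|\ell|\,U(\omega,\ell)\le Ca|\omega|. \tag{A3}
$$

Set $f_\theta=f\,[1-\theta(1-e^{-U(\omega,\cdot)})]$. Differentiating $\ln Z(f_\theta)$ gives

$$
-\ln P_f(\omega)=\int_0^1d\theta\int\nu(d\ell)\,f(\ell)\big(1-e^{-U(\omega,\ell)}\big)P_{f_\theta}(\ell). \tag{A4}
$$

In particular, $1-P_1(\omega)\le Ca|\omega|$.

Fix $\omega'$ and let $f'=e^{-U(\omega',\cdot)}$. Suppose that $\epsilon(\omega)$ bounds $|P_{ff'}(\omega)-P_f(\omega)|$ for all $f$. By Eqn. (A4), so does

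$$
\int\bar\nu(d\ell)\,U(\omega,\ell)\,[U(\ell,\omega')+\epsilon(\ell)].
$$

Iterate this from $\epsilon=1$. For small $a$, the remainder tends to zero by Eqn. (A3). Since

$$
\Phi(\omega\cup\omega')=e^{-U(\omega,\omega')}e^{-U(\omega)}P_{f'}(\omega)\Phi(\omega'),
$$

we obtain

$$
|\Phi(\omega\cup\omega')-\Phi(\omega)\Phi(\omega')|
\le U(\omega,\omega')+\sum_{j\ge1}\int\prod_{i=1}^j\bar\nu(d\ell_i)\,U(\omega,\ell_1)U(\ell_1,\ell_2)\cdots U(\ell_j,\omega'). \tag{A5}
$$

By Eqn. (A3), the integral of the right side over translations of either family is at most $Ca|\omega||\omega'|$.

The forms in Eqns. (8) and (11) have kernels depending on two pairs of points, $(x,y)$ and $(x',y')$. In Eqn. (10), $r$ lies within $Ca$ of $x$ or $y$. Also $\int v_a/a$ and $u/a$ are bounded, and $\hat R(k)^\dagger=-\hat R(k^\dagger)$. The unlinked kernel, integrated in absolute value over translations of either pair, is therefore at most

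$$
Ca\,e^{-c|x-y|-c|x'-y'|}.
$$

By the Schur test, it contributes $O(a)$ to Eqn. (11) and to both versions of Eqn. (8).

We can also now prove Eqn. (7). Since $\Phi\le1$, the density is at most $n$. Normal ordering $\hat N(I)^2$ produces a term at most $\int nI^2$. The linked kernel is at most $\gamma(x,x')^2$. The unlinked kernel has absolute integral over $x'$ at most $Ca\,n_1(x)$, where

$$
n_1(x)=[\gamma(1+\gamma)](x,x)=\sum_jj\zeta^je^{-jh}(x,x).
$$

Using $2|I(x)I(x')|\le I(x)^2+I(x')^2$ bounds the variance by $C\int n_1I^2$. Eqn. (5) gives $n_1\le Ce^{-V/2}$ for $\Omega_*\le1$.

### 3. Emergence of the scattering length

Fix $s\in(0,1)$, $L<\infty$ and $\eta>0$. Consider at most four lines in Eqn. (A2), with durations and end-to-end distances at most $L$.

A factor $v_a(x-r)$ in Eqn. (10) makes two lines start at a separation $a\xi$, with $\xi\in\operatorname{supp}v$. A factor $v_a(y-r)$ makes two lines end at such a separation. Call these *contact pairs*. Assume that any other two simultaneous starting points, or two simultaneous end points, are at least $\eta$ apart. We claim that, for independent free bridges,

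$$
\mathbb E\,\Phi=\prod_{\text{contact pairs}}\varphi(\xi)+o(1), \tag{A6}
$$

uniformly under these conditions.

Let $U_c$ be the interaction within the contact pairs during the time $a$ after their start, or before their end. Then

$$
0\le e^{-U_c}-\Phi\le U-U_c+Ca|\omega|.
$$

The separation of two strands is Gaussian. The expectation of $v_a$ is at most $a\|v\|_1$ times the largest value of this Gaussian density on the support of $v_a$. There are three cases in $U-U_c$.

1. The strands belong to the same line, of duration $\sigma$, and their time parameters differ by an integer $j<\sigma$. The variance per component is $j(\sigma-j)/\sigma\ge\frac12\min(s,1-s)$. These terms contribute $O(a)$.
2. The strands belong to different lines, and the time is at a distance $t\ge a$ from the set $\{0,s\}$ modulo one. The variance is at least $t/2$. These terms contribute at most $Ca\int_a^1t^{-3/2}dt=O(\sqrt a)$.
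3. The strands belong to different lines, and the time is within $a$ of $0$ or $s$. The variance is bounded below unless both strands have just started or both are about to end. If they then form a contact pair, the term belongs to $U_c$. Otherwise their mean separation is at least $\eta-Ca$, and the density on the support of $v_a$ is at most $C\eta^{-3}$. These terms tend to zero.

Thus $\mathbb E(U-U_c)\to0$.

Now take the first piece of each bridge and its time-reversed last piece, each of duration $a$. Relative to two independent Brownian motions $B,B'$, their joint density is

$$
g_{\sigma-2a}(y+B'_a-x-B_a)/g_\sigma(y-x).
$$

This tends to one in $L^1$, uniformly over the allowed parameters. The contact pairs therefore become independent. After Brownian scaling, each contributes

$$
\mathbb E\exp\Big[-\int_0^{1/a}v(\xi+\sqrt2B_t)\,dt\Big].
$$

Extending the integral to infinity changes this by at most $\|v\|_1\int_{1/a}^\infty(4\pi t)^{-3/2}dt$. The result is the Feynman–Kac expression for the zero-energy solution $\varphi(\xi)$ [18]. This proves Eqn. (A6).

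### 4. Linked pairings

By Eqn. (A1), the trap factor of each line may be replaced by a constant, with error $O(\Omega_*)$. Lines with duration or end-to-end distance greater than $L$ have uniformly small total weight as $L\to\infty$. So Eqn. (A6) lets us replace $\Phi$ by $\prod\varphi(\xi)$ in Eqn. (A2), with a uniform error $o(1)$.

By Eqn. (6), we may then move $r$ to its contact partner in each propagator. The remaining integral is

$$
a^{-1}\int v_a(x-r)\,\varphi\big((x-r)/a\big)\,dr=4\pi .
$$

For each linked pairing, the difference between the kernels of $\Gamma$ and $\Gamma_0$ thus tends to zero uniformly on $|x-y|,|x'-y'|\ge2\eta$.

To obtain an operator bound, merge each $r$ with its partner and regard the pairing as a directed graph on $x,y,x',y'$. Each of the two pairs of points contains one net source and one net sink, both of unit strength. A connected component has zero net flow. A component containing only primed points must therefore contain both, in which case the pairing is unlinked.

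In a linked pairing, then, every primed point is connected to an unprimed point, and conversely. Every edge is bounded by $Ce^{-c\,\text{length}}$. Keeping a spanning forest gives a majorant with bounded row integrals and uniformly small tails. The same holds for columns.

Outside the excluded regions, the row and column integrals of the error therefore tend to zero. On $|x-y|<2\eta$, the integral over $(x,y)$ is $O(\eta^3)$ and that over $(x',y')$ is bounded. This region contributes $O(\eta^{3/2})$ to the operator norm, as does $|x'-y'|<2\eta$. Letting $\eta\to0$ proves Eqn. (11).

For Eqn. (8), the linked pairing has two lines, which start at different times and end at different times. Eqn. (A6) applies with no contact pairs and no excluded region. For the reference gas we use $1-\Phi\le Ca|\omega|$ instead. In both cases the error kernel is uniformly $o(1)$ and has the same exponential majorant. The Schur test proves both versions of Eqn. (8).

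## Appendix B: The limit of the one-atom trace

Let $\chi_X$ be the indicator of the slab $|x_\parallel-X/\Omega_\parallel|<1/2$. Since $\int\chi_X\,dX=\Omega_\parallel$, Eqn. (2) gives

$$
\Omega_\parallel C^u_{IJ}(t)=\int dX\,\langle A_X,B_X\rangle_{\rm HS},
$$

$$
A_X=I\gamma_u^{1/2}\chi_X,\qquad B_X=(1+\gamma_u)e^{ith_u}Je^{-ith_u}\gamma_u^{1/2}\chi_X .
$$

For each $X$, translate the centre of the slab to the origin, and call the translated indicator $\chi$.

We have $\gamma_u^{1/2}=\sum_{j\ge0}\binom{2j}j4^{-j}(\zeta e^{-h_u})^{j+1/2}$. By Eqn. (A1) and $\|u\|_\infty=O(a)$, its translated kernel converges pointwise to that of $\mathcal N(X,p)^{1/2}$, with $p=-i\nabla$. The kernels are dominated by $Ce^{-c|x-y|}$, so the operators converge strongly. When one argument lies in the slab, Eqn. (5) improves the majorant to $Ce^{-c|x-y|-c|X|}$. By dominated convergence,

$$
A_X\to I\mathcal N^{1/2}\chi\qquad\text{in the norm of }L^2(dX;{\rm HS}).
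$$

Write $e^{-ith_u}=e^{-ith}W$. In the variable $\vartheta=\Omega t$, the generator of $W$ is, by Eqn. (6),

$$
\frac{8\pi a}{\Omega}\,n_*\Big((X+\Omega_\parallel x_\parallel)\cos\kappa\vartheta+p_\parallel\sin\kappa\vartheta,\;\Omega x_\perp\cos\vartheta+p_\perp\sin\vartheta\Big)+O(a).
$$

The Fourier transform of $n_*$ is integrable, and phase-space translations are strongly continuous. This uniformly bounded generator therefore converges strongly to $8\pi\alpha$ times the integrand of Eqn. (20). The limiting generators commute. Termwise convergence of the Dyson series gives $W\to e^{-i\alpha\Theta_m}$ strongly, and likewise for $W^\dagger$.

The same Fourier argument gives

$$
e^{ith}Je^{-ith}=J_m\big(x_\perp\cos\Omega\Delta+p_\perp\Omega^{-1}\sin\Omega\Delta\big)\to e^{i\Delta p_\perp^2/2}J_me^{-i\Delta p_\perp^2/2}.
$$

Hence $B_X\to(1+\mathcal N)e^{iS}J_me^{-iS}\mathcal N^{1/2}\chi$ strongly for each $X$, with uniformly bounded operator norms. Since $\gamma_u$ commutes with $h_u$,

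$$
\int dX\,\|B_X\|_{\rm HS}^2\le C\Omega_\parallel\mathrm{Tr}(\gamma_uJ^2)\le C .
$$

So $B_X$ converges weakly in $L^2(dX;{\rm HS})$, and the inner products converge to

$$
\int dX\int\frac{dp_\parallel}{2\pi}\,\mathrm{Tr}_\perp\big[\mathcal NI(1+\mathcal N)e^{iS}J_me^{-iS}\big].
$$

In the transverse momentum basis, this is Eqn. (21).

## Appendix C: The algebraic tail

Put $E_\parallel=(X^2+p_\parallel^2)/2$, $E=p_\perp^2/2$ and $E'=|p_\perp+q|^2/2$, and suppress the arguments $X,p_\parallel$. The Gaussian profile has $\tilde I=(\pi w^2/2)e^{-w^2q^2/8}$. Carrying out the two angular integrals in Eqn. (21) gives

$$
\mathcal C_m(\alpha,0)=\frac{w^4}{32\pi}\int dX\,dp_\parallel\int_0^\infty\!\!\int_0^\infty dE\,dE'\;\mathcal F\,e^{i\alpha[\Theta_m(E')-\Theta_m(E)]},
$$

$$
\mathcal F=\mathcal N(E)[1+\mathcal N(E')]\,e^{-w^2(E+E')/2}\,\mathrm I_0\big(w^2\sqrt{EE'}\big).
$$

Here $\mathrm I_0$ is the modified Bessel function. Its power series shows that $\mathcal F$ is smooth up to the boundary. The function $\mathcal F$, its first derivatives and its mixed second derivative are bounded by a polynomial times $e^{-E_\parallel-E-w^2D^2/2}$, where $D=\sqrt{E'}-\sqrt E$.

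Keeping only the term $j=1$ of $n_*$, we have

$$
-\partial_E\Theta_m\ge c\int_0^{\pi/6}\sin^2\vartheta\;e^{-E\sin^2\vartheta-X(\vartheta)^2/2}\,d\vartheta,
\qquad X(\vartheta)=X\cos\kappa\vartheta+p_\parallel\sin\kappa\vartheta .
$$

For $\kappa\ge6$, the function $X(\vartheta)$ has a zero in $[0,\pi/6]$. Thus $|X(\vartheta)|\le1$ on a subinterval of length at least $c(1+E_\parallel)^{-1/2}$. Since $\sin^2\vartheta\le1/4$ there,

$$
|\partial_E\Theta_m|\ge c\,(1+E_\parallel)^{-3/2}e^{-E/4}.
$$

Also $|\partial_E^2\Theta_m|\le C|\partial_E\Theta_m|$, because $\sum_j\zeta^jj^{1/2}e^{-jy}\le Ce^{-y}$ for $y\ge0$.

Now set $\mathcal G=\mathcal F/[\partial_E\Theta_m(E)\,\partial_E\Theta_m(E')]$. Using $E'\le2E+2D^2$, we find that $\mathcal G$, its first derivatives and its mixed second derivative are bounded by a polynomial times

$$
e^{-E_\parallel-E/4-(w^2-1)D^2/2}.
$$

This is integrable for $w>1$.

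Integrate by parts once in $E$ and once in $E'$. The corner $E=E'=0$ contributes $\alpha^{-2}\mathcal G(0,0)$. The two edge terms and the double integral are $\alpha^{-2}$ times oscillatory integrals with integrable amplitudes. Since $\Theta_m$ is strictly monotone, these integrals tend to zero by the Riemann–Lebesgue lemma. Dominated convergence in $X$ and $p_\parallel$ proves Eqn. (24).
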